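# Real powers of the volume of sublevel sets of positive forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(g)=\operatorname{vol}\{g\le1\}$, where $g$ is a positive definite form of degree $d$ in $n$ variables. Kozhasov and Lasserre proved that $f$, and hence each positive integer power of $f$, is completely monotone. We study real powers. If $n\le d$, then $f^s$ is completely monotone for every sufficiently large real $s$. If $n>d\ge6$, or if $d=4$ and $n\ge9$, then $f^s$ is completely monotone only for integer $s$. The first statement follows from a general theorem on positive mixtures of negative powers of linear forms.

## 1. Introduction

A smooth function $F$ on an open convex cone $\Omega\subset\mathbb R^m$ is *completely monotone* (CM) if $(-1)^jD_{v_1}\cdots D_{v_j}F\ge0$ for all $j\ge0$ and $v_1,\dots,v_j\in\Omega$. By the Bernstein–Hausdorff–Widder–Choquet theorem [SS, Theorem 2.2], this holds exactly when $F$ is the Laplace transform of a positive measure on the closed dual cone $\Omega^*$. In that case $F$ extends holomorphically to the tube $\Omega+\mathrm i\mathbb R^m$.

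Let $n\ge2$ and let $d$ be even. Let $\mathcal H$ be the space of real $n$-variate forms of degree $d$, and let $\mathcal C\subset\mathcal H$ be the cone of positive definite forms. The volume function on $\mathcal C$ is
$$
f(g)=\operatorname{vol}\{g\le1\}=\frac1{\Gamma(1+n/d)}\int_{\mathbb R^n}e^{-g(x)}\,dx=\frac1n\int_{\mathbb S^{n-1}}g(x)^{-n/d}\,dx. \tag{1}
$$
Put $\mathbb N=\{0,1,2,\dots\}$ and
$$W_{d,n}=\{s\ge0: f^s\text{ is CM on }\mathcal C\}.$$

### Previous results

Kozhasov and Lasserre [KL, Theorem 1.1] proved that $f$ is CM, so that $\mathbb N\subset W_{d,n}$. For $d=2$, the function $f$ is a multiple of $\det^{-1/2}$. As they observed, Gindikin's theorem (see [SS, Theorem 1.3]) then gives $W_{2,n}=\mathbb N\cup[n-1,\infty)$. For $d\ge4$ I know of no earlier result on non-integer exponents. The later paper [L] treats other properties of (1).

The strongest related result is due to Wei [W]: if $p$ is a hyperbolic polynomial in $m$ variables, then $p^{-s}$ is CM for $s\ge4096m^2$. Special families had been treated in [SS, KMS]. Wei's saddle-point argument rests on the real-rootedness of $p$ along lines, which is not available for $f$.

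### New results

**Theorem 1.** *Let $n\ge2$ and let $d\ge4$ be even.*

**(a)** *If $n\le d$, then $W_{d,n}$ contains a half-line $[s_0,\infty)$.*

**(b)** *If $n>d\ge6$, or if $d=4$ and $n\ge9$, then $W_{d,n}=\mathbb N$.*

**(c)** *In all cases $W_{d,n}\cap[0,M-1]=\{0,1,\dots,M-1\}$, where $M=\binom{n-1+d/2}{n-1}$.*

Thus, for $d\ge6$, the volume function has a CM non-integer power if and only if $n\le d$, and then all its large real powers are CM. The theorem does not decide this alternative for the four pairs with $d=4$ and $5\le n\le8$. It also does not determine the least $s_0$ in (a).

By (1), part (a) is the case $\alpha=n/d$ of the following theorem, with $\mu$ carried by the evaluations at points of the sphere.

**Theorem 2.** *For $k\ge1$ and $0<\alpha\le1$ there is a number $s_0(k,\alpha)$ with the following property. Let $\Omega\subset\mathbb R^{k+1}$ be an open convex cone whose closure contains no line. Let $\mu$ be a nonzero finite positive measure with compact support in $\Omega^*\setminus\{0\}$, and set*
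$$F(g)=\int\vartheta(g)^{-\alpha}\,d\mu(\vartheta).$$
*Then $F^s$ is CM on $\Omega$ for every real $s\ge s_0(k,\alpha)$.*

The threshold is independent of the cone and of the measure. Theorem 2 also covers the weighted volumes $\int_{\{g\le1\}}h$ of [KL], for nonnegative forms $h$ with $n+\deg h\le d$. The restriction $\alpha\le1$ is sharp, as noted at the end of Section 2.

Section 2 proves (b) and (c). Sections 3 and 4 prove Theorem 2.

## 2. Obstructions

### Proof of Theorem 1(c)

We adapt Shanbhag's argument for Wishart distributions [Sh]. Let $j\le M$, and let $m_1,\dots,m_j$ be distinct monomials of degree $d/2$. Consider the differential operator
$$\mathcal D=\det(-D_{m_am_b})_{a,b\le j}.$$
It multiplies $e^{-\theta(g)}$ by $\det(\theta(m_am_b))$. For $\theta\in\mathcal C^*$ this matrix is positive semidefinite, because squares lie in $\overline{\mathcal C}$. Hence $\mathcal Df^s\ge0$ for $s\in W_{d,n}$.

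Fix $g\in\mathcal C$. The quantity $f^{j-s}\mathcal Df^s$ is a polynomial in $s$ of degree $j$, with leading coefficient $\det(-D_{m_am_b}f)$. This coefficient is positive, since by (1) it is a Gram determinant.

For $s\in\{0,\dots,j-1\}$, formula (1) expresses $f^s$ as the Laplace transform of a measure carried by sums of $s$ point evaluations. There the matrix $(\theta(m_am_b))$ has rank less than $j$, so $\mathcal Df^s=0$. Consequently
$$\mathcal Df^s=s(s-1)\cdots(s-j+1)\,f^{s-j}\det(-D_{m_am_b}f).$$
If $0<s<M-1$ is not an integer, take $j=\lfloor s\rfloor+2\le M$. The right side is then negative, so $s\notin W_{d,n}$. ∎

### Proof of Theorem 1(b)

The last integral in (1) extends $f$ holomorphically to $T=\mathcal C+\mathrm i\mathcal H$. As in [SS, Corollary 2.3], the obstruction comes from zeros in this tube. We construct a simple zero.

Put $\alpha=n/d>1$ and
$$Q=(x_1x_2)^2+(2x_1^2+2x_2^2-|x|^2)^2,\qquad \lambda_\phi=\cos\phi\,|x|^2+2\mathrm i\sin\phi\,(x_1^2-x_2^2).$$
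The set of $\phi\in\mathbb C$ for which $\operatorname{Re}\lambda_\phi$ is positive definite is open. Let $U$ be its component containing $(-\pi/2,\pi/2)$. Define
$$p_\phi=|x|^{d-6}\lambda_\phi,\quad\gamma=\alpha\quad\text{if }d\ge6;\qquad p_\phi=1,\quad\gamma=\alpha-1\quad\text{if }d=4.$$
The hypothesis of (b) says that $\gamma>1$. For $\varepsilon>0$ and $\phi\in U$, the form
$$g_{\varepsilon,\phi}=p_\phi Q+\varepsilon|x|^{d-2}\lambda_\phi$$
belongs to $T$.

On the sphere this form depends only on $(x_1,x_2)$. The image of surface measure on the unit disc has density proportional to $(1-x_1^2-x_2^2)^{(n-4)/2}$. In the disc, $Q$ vanishes at four points:

- at $(\pm2^{-1/2},0)$, where $\lambda_\phi=e^{\mathrm i\phi}$;
- at $(0,\pm2^{-1/2})$, where $\lambda_\phi=e^{-\mathrm i\phi}$.

At each of them, $y=(x_1x_2,\,2x_1^2+2x_2^2-1)$ is a local coordinate with Jacobian $\pm2$, and $Q=|y|^2$.

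Outside small neighbourhoods of these points the integral in (1) stays bounded as $\varepsilon\to0$. Inside them, rescale $y$ by $\sqrt\varepsilon$ and use
$$\int_{\mathbb R^2}(p|y|^2+\lambda)^{-\alpha}dy=\frac{\pi}{\alpha-1}\,p^{-1}\lambda^{1-\alpha}\qquad(\operatorname{Re}p>0,\ \operatorname{Re}\lambda>0).$$
The rescaled integrands are dominated by a multiple of $(1+|y|^2)^{-\alpha}$, locally uniformly in $\phi$. Hence, for some $c>0$,
$$\varepsilon^{\alpha-1}f(g_{\varepsilon,\phi})\longrightarrow c\cos(\gamma\phi)$$
locally uniformly on $U$. The limit has a simple zero at $\pi/(2\gamma)\in U$. By Hurwitz's theorem, $\psi(\phi)=f(g_{\varepsilon,\phi})$ has a simple zero in $U$ when $\varepsilon$ is small.

Now let $s\in W_{d,n}$, and let $\Phi$ be the holomorphic extension of $f^s$ to $T$. The identity $f\,d\Phi=s\Phi\,df$ holds on $\mathcal C$, hence on $T$. The function $\chi(\phi)=\Phi(g_{\varepsilon,\phi})$ satisfies $\chi(0)>0$ and $\chi'/\chi=s\psi'/\psi$. Taking residues at the simple zero of $\psi$ gives $s\in\mathbb N$. ∎

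The same argument shows that Theorem 2 fails for every $\alpha>1$. Indeed, the function $x^{-\alpha}+y^{-\alpha}$ on the positive quadrant takes the value $2\cos(\alpha\phi)$ at $(e^{\mathrm i\phi},e^{-\mathrm i\phi})$.

## 3. Reduction of Theorem 2 to an inequality

We use the following consequence of Cauchy's theorem. Suppose $\Phi$ is holomorphic on a tube with convex base, and $\Phi(x+\mathrm i\xi)$ has an integrable majorant in $\xi$, locally uniformly in $x$. Then $\int\Phi(x+\mathrm i\xi)\,d\xi$ does not depend on $x$.

Call a measure $\sigma$ on $\mathbb R^k$ *admissible* if it is finite, nonnegative, compactly supported and absolutely continuous. With the bilinear pairing on $\mathbb C^k$, put
$$\ell_u(z)=1+\langle u,z\rangle,\qquad F_\sigma(z)=\int\frac{d\sigma(u)}{\ell_u(z)}.$$
If $\sigma\ne0$, $x\in\mathbb R^k$, and $\ell_u(x)>0$ on $\operatorname{supp}\sigma$, then
$$\operatorname{Re}F_\sigma(x+\mathrm i\xi)>0,\qquad|F_\sigma(x+\mathrm i\xi)|\le F_\sigma(x). \tag{2}$$
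So the principal powers of $F_\sigma$ are holomorphic on the tube over these points $x$. Positive powers of the zero function are zero.

**Proposition 3.** *There is $s_1(k)$ such that, for every admissible $\sigma$ on $\mathbb R^k$ and every $s\ge s_1(k)$,*
$$\int_{\mathbb R^k}F_\sigma(\mathrm i\xi)^s\prod_{j=1}^k\frac1{1+\xi_j^2}\,d\xi\ge0.$$

The integral is real by the symmetry $\xi\mapsto-\xi$.

**Proof of Theorem 2, assuming Proposition 3.** Let $s\ge s_1(k)$ and $s>2(k+1)/\alpha$.

The cone $\Omega^*$ has interior points. Convolve $\mu$ with smooth probability densities supported in $\Omega^*$ and shrinking to $0$. The resulting functions converge to $F$ together with all derivatives. So we may assume that $\mu$ has a bounded density.

Since $\alpha\le1$, we have $\operatorname{Re}F>0$ on the tube, so $F^s$ is holomorphic there. Moreover $|F(g+\mathrm i\xi)|\le F(g)$, and, locally uniformly in $g$,
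$$|F(g+\mathrm i\xi)|\le\int\vartheta(g)^{-\alpha/2}|\vartheta(\xi)|^{-\alpha/2}d\mu(\vartheta)\le C_g|\xi|^{-\alpha/2}.$$
Therefore
$$\rho(\theta)=(2\pi)^{-k-1}\int_{\mathbb R^{k+1}}F(g+\mathrm i\xi)^se^{\theta(g+\mathrm i\xi)}d\xi$$
is continuous and independent of $g\in\Omega$.

Replacing $g$ by $\lambda g$ gives $|\rho(\theta)|\le C_g\lambda^{k+1-\alpha s}e^{\lambda\theta(g)}$ for all $\lambda>0$. Letting $\lambda\to\infty$ shows that $\rho=0$ off $\Omega^*$. Taking $\lambda=1/2$ then shows that $\rho(\theta)e^{-\theta(g)}$ is integrable. By Fourier inversion, $F^s$ is the Laplace transform of $\rho$. It remains to show that $\rho\ge0$.

Given $\theta\in\Omega^*\setminus\{0\}$, choose $g\in\Omega$ with $\theta(g)=1$. The function
$$\Theta(\lambda)=\int_{\ker\theta}F(\lambda g+\mathrm i\eta)^s\,d\eta$$
is holomorphic for $\operatorname{Re}\lambda>0$. It equals $\lambda^{k-\alpha s}\Theta(1)$, by homogeneity for real $\lambda$ and then by continuation. Writing $\xi=\tau g+\eta$, we obtain, for some $c>0$,
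$$\rho(\theta)=c\,\Theta(1)\int_{\mathbb R}e^{1+\mathrm i\tau}(1+\mathrm i\tau)^{k-\alpha s}d\tau=\frac{2\pi c\,\Theta(1)}{\Gamma(\alpha s-k)}.$$

Euler's integral gives $(1+\mathrm iy)^{-\alpha}=\int(1+\mathrm iby)^{-1}d\beta(b)$, where $\beta$ is the $\mathrm{Beta}(\alpha,1-\alpha)$ law, or $\delta_1$ if $\alpha=1$. Identify $\ker\theta$ with $\mathbb R^k$. Then $F(g+\mathrm i\eta)=F_\sigma(\mathrm i\eta)$, where $\sigma$ is the image of $\vartheta(g)^{-\alpha}d\mu(\vartheta)\,d\beta(b)$ under
$$(\vartheta,b)\mapsto b\,\vartheta|_{\ker\theta}/\vartheta(g).$$
This measure is admissible. Proposition 3, applied to its dilates, gives
$$\int F_\sigma(\mathrm i\eta)^s\prod_j(1+\varepsilon^2\eta_j^2)^{-1}d\eta\ge0.$$
Letting $\varepsilon\to0$ yields $\Theta(1)\ge0$. ∎

## 4. Proof of Proposition 3

The plan is to write $s=N+t$ with $N$ a large integer and $t$ bounded. The factor $F_\sigma^N$ is a mixture of Fourier transforms of log-concave densities. For each of these, the part of $\sigma$ that varies slowly near the saddle point contributes positively. A symmetry argument shows that the rest of $\sigma$ contributes little on average.

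Throughout this section, $c$ and $C$ denote positive constants depending only on $k$, and "large" means larger than such a constant. Put
$$J=k(k+3)/2,\qquad r=J+2,\qquad K=2kr.$$

### 4.1. Configurations

A *configuration* is a finite list $\mathbf w=(w_1,\dots,w_L)$ in $\mathbb R^k$ such that the polyhedron
$$P_{\mathbf w}=\{x\in\mathbb R^k:\ell_{w_i}(x)>0\text{ for all }i\}$$
is bounded. We write $|\mathbf w|=L$, and juxtaposition denotes concatenation of lists. Put $\pi_{\mathbf w}=\prod_i\ell_{w_i}$.

If $\ell_u(x)>0$, put $u^x=u/\ell_u(x)$. For a positive definite matrix $S$ we have the change of variables
$$\ell_u(x+Sz)=\ell_u(x)\,\ell_{Su^x}(z). \tag{3}$$
For $x\in P_{\mathbf w}$ define
$$\Sigma_{\mathbf w,x}=\sum_iw_i^x(w_i^x)^{\mathsf T},\qquad V(\mathbf w,x)=\frac{(\det\Sigma_{\mathbf w,x})^{-1/2}}{\pi_{\mathbf w}(x)},$$
$$h_{\mathbf w,x}(\xi)=\frac{\pi_{\mathbf w}(x)}{|\pi_{\mathbf w}(x+\mathrm i\xi)|}=\prod_i\bigl(1+\langle w_i^x,\xi\rangle^2\bigr)^{-1/2}\le1.$$

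Call $x\in P_{\mathbf w}$ *central* for $\mathbf w$ if
$$\sum_i(1+\lambda_i)w_i^x=0\quad\text{for some }\lambda_i\ge0\text{ with }\sum_i\lambda_i\le K. \tag{4}$$
The function $\log\pi_{\mathbf w}$ has gradient $\sum_iw_i^x$ and Hessian $-\Sigma_{\mathbf w,x}$. Its unique maximizer $x_{\mathbf w}\in P_{\mathbf w}$ is therefore central, with all $\lambda_i=0$.

**Lemma 4.** *There is $q=q(k)\in(0,1)$ such that, whenever $x$ is central for $\mathbf w$,*
$$\int h_{\mathbf w,x}^q\,d\xi\le C|\mathbf w|^{1/8}(\det\Sigma_{\mathbf w,x})^{-1/2}.$$

*Proof.* Write $a_i=w_i^x$, $h=h_{\mathbf w,x}$ and $L=|\mathbf w|$. After a linear change of variables, $\sum a_ia_i^{\mathsf T}=\mathrm{Id}$.

We use Ball's form of the Brascamp–Lieb inequality [B]. It states that if unit vectors $e_i$ and numbers $c_i>0$ satisfy $\sum c_ie_ie_i^{\mathsf T}=\mathrm{Id}$, then, for integrable $\varphi\ge0$,
$$\int_{\mathbb R^k}\prod_i\varphi(\langle e_i,\xi\rangle)^{c_i}d\xi\le\Bigl(\int_{\mathbb R}\varphi\Bigr)^k.$$
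Apply it to the nonzero $a_i$, with $c_i=|a_i|^2\le1$ and $e_i=a_i/|a_i|$. Since $1+c_iy^2\ge(1+y^2)^{c_i}$, we get
$$\int h^{q_1}\le\Bigl(\int_{\mathbb R}(1+y^2)^{-q_1/2}dy\Bigr)^k<\infty\qquad\text{for every }q_1>1. \tag{5}$$

Next, order the vectors so that $\Delta=|\det(a_1,\dots,a_k)|$ is maximal. By Cauchy–Binet, $\Delta\ge L^{-k/2}$. By Cramer's rule, $a_i=\sum_{j\le k}a_{ij}a_j$ with $|a_{ij}|\le1$. The $j$th coordinate of (4) shows that there is an index $i(j)>k$ with $|a_{i(j)j}|\ge1/(L+K)$.

Put $y_i=\langle a_i,\xi\rangle$ and $B_j=(\{1,\dots,k\}\setminus\{j\})\cup\{i(j)\}$. On the region where $|y_j|=\max_{l\le k}|y_l|$, we have $|y_i|\le k|y_j|$ for all $i$. On that region, therefore,
$$h\le(1+y_j^2)^{-1/2}\prod_{i\in B_j}(1+y_i^2)^{-1/2}\le k\prod_{i\in B_j}(1+y_i^2)^{-(k+1)/(2k)}.$$
The functions $(y_i)_{i\in B_j}$ are coordinates whose Jacobian has absolute value at least $\Delta/(L+K)$. With $q_0=(2k+1)/(2k+2)$, summing over the $k$ regions gives
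$$\int h^{q_0}\le CL^{1+k/2}. \tag{6}$$

Take $\varepsilon=1/(8+4k)$, and choose $q_1>1$ so that $q=\varepsilon q_0+(1-\varepsilon)q_1<1$. Hölder's inequality, (5) and (6) finish the proof. ∎

In particular $h_{\mathbf w,x_{\mathbf w}}$ is integrable. For fixed $\mathbf w$, the functions $h_{\mathbf w,x}$ are comparable to it, locally uniformly in $x\in P_{\mathbf w}$. Define
$$I(\Phi)=(2\pi)^{-k}\int_{\mathbb R^k}\Phi(\mathrm i\xi)\,d\xi,\qquad A(\mathbf w)=I(1/\pi_{\mathbf w}).$$
By (2), for $\tau\ge0$ the integral $I(F_\sigma^\tau/\pi_{\mathbf w})$ converges absolutely. Its contour may be shifted to $x+\mathrm i\mathbb R^k$ whenever $x\in P_{\mathbf w}$ and $\ell_u(x)>0$ on $\operatorname{supp}\sigma$.

Let $E_i$ be independent standard exponential variables, and let $p_{\mathbf w,x}$ be the density of $\sum E_iw_i^x$. By Fourier inversion it is continuous, and
$$A(\mathbf w)=p_{\mathbf w,x}(0)/\pi_{\mathbf w}(x).$$
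Restricting to the event that $E_i\ge\lambda_i$ for all $i$, and using lack of memory, gives
$$p_{\mathbf w,x}\Bigl(y+\sum\lambda_iw_i^x\Bigr)\ge e^{-\sum\lambda_i}\,p_{\mathbf w,x}(y)\qquad(\lambda_i\ge0). \tag{7}$$

This density is log-concave by Prékopa's theorem. It has mean $\sum w_i^x$ and covariance $\Sigma_{\mathbf w,x}$. Every log-concave density $p$ on $\mathbb R^k$ with mean $m$ and covariance $\Sigma$ satisfies
$$c(\det\Sigma)^{-1/2}\le p(m)\le\sup p\le C(\det\Sigma)^{-1/2};$$
see [LV, Theorem 5.14]. Together with (4) and (7), this gives
$$cV(\mathbf w,x)\le A(\mathbf w)\le CV(\mathbf w,x)\qquad\text{if $x$ is central for }\mathbf w. \tag{8}$$

### 4.2. A decomposition by ellipsoids

We combine a variant of John's ellipsoid problem [J] with the decomposition of a random sample according to its defining subset, as in [CS].

Fix a configuration $\mathbf u$. For a finite list $\mathbf v$, possibly empty, maximize
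$$\pi_{\mathbf u}(x)(\det S)^r$$
over $x\in\mathbb R^k$ and symmetric $S\succeq0$, subject to $|Sw|\le\ell_w(x)$ for every entry $w$ of $\mathbf{uv}$.

The feasible set is a compact convex subset of a space of dimension $J$. It contains $(0,\varepsilon\,\mathrm{Id})$ for small $\varepsilon>0$. Where the objective is positive, its logarithm is strictly concave. So there is a unique maximizer $(x,S)$, which we call the *optimum* of $\mathbf v$, and $S$ is positive definite. The optimum depends semialgebraically, hence measurably, on the data.

For this optimum put
$$H_{\mathbf v}=\{v\in\mathbb R^k:|Sv|\le\ell_v(x)\}.$$
This set is closed, and $\ell_v(x)>0$ on it. Call $\mathbf v$ a *basis* if no proper sublist has the same optimum. By concavity, every entry of a basis satisfies its constraint with equality.

A basis has at most $J$ entries. To see this, consider the convex set of pairs that are feasible for $\mathbf u$ and have objective value strictly larger than the optimal value for $\mathbf v$. It has no point in common with the intersection of the constraint sets of the entries of $\mathbf v$. Those constraint sets do have a common point. By Helly's theorem, at most $J$ of them already exclude every larger value.

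Let $\mathcal B_j\subset(\mathbb R^k)^j$ be the set of bases of length $j$.

**Lemma 5.** *For admissible $\sigma$ and real $\tau>J$,*
$$I\Bigl(\frac{F_\sigma^\tau}{\pi_{\mathbf u}}\Bigr)=\sum_{j=0}^J\binom\tau j\int_{\mathcal B_j}I\Bigl(\frac{F_{\sigma|H_{\mathbf v}}^{\tau-j}}{\pi_{\mathbf{uv}}}\Bigr)\,d\sigma^j(\mathbf v).$$

*Proof.* Every list $(v_1,\dots,v_m)$ has an index set $B$ such that the sublist $\mathbf v_B$ is a basis and all other entries lie in $H_{\mathbf v_B}$. Indeed, take a minimal sublist with the same optimum.

For $\sigma^m$-almost every list, $B$ is unique. Any such sublist has the same optimum as the whole list. For a fixed pair $(x,S)$, the set $\{v:|Sv|=\ell_v(x)\}$ lies in a quadric, so it is $\sigma$-null. By Fubini, almost surely no entry outside $B$ gives equality. Thus $B$ is exactly the set of indices giving equality at the optimum of the whole list.

Partition the integral $I(F_\sigma^m/\pi_{\mathbf u})=\int A(\mathbf{uv})\,d\sigma^m(\mathbf v)$ according to $B$. This proves, for $\Psi(\zeta)=\zeta^m$ and hence for every polynomial $\Psi$, that
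$$I\bigl(\Psi(F_\sigma)/\pi_{\mathbf u}\bigr)=\sum_{j=0}^J\frac1{j!}\int_{\mathcal B_j}I\bigl(\Psi^{(j)}(F_{\sigma|H_{\mathbf v}})/\pi_{\mathbf{uv}}\bigr)\,d\sigma^j(\mathbf v).$$

On $\mathrm i\mathbb R^k$ we have $|\pi_{\mathbf{uv}}|\ge|\pi_{\mathbf u}|$. Also, $F_\sigma$ and $F_{\sigma|H_{\mathbf v}}$ take values there in the closed disc with diameter $[0,\sigma(\mathbb R^k)]$. On this disc, $\zeta^\tau$ can be approximated by polynomials, uniformly together with its first $J$ derivatives: first replace it by $(\zeta+\varepsilon)^\tau$, then take Taylor polynomials at the centre. Passing to the limit proves the lemma. ∎

**Lemma 6.** *Let $(x,S)$ be the optimum of $\mathbf v$. Put $\mathbf w=\mathbf{uv}$ and $a_i=Sw_i^x$. Then $|a_i|\le1$, and there are $\mu_i\ge0$ with*
$$\sum_{i\le|\mathbf u|}a_i+\sum_i\mu_ia_i=0,\qquad\sum_i\mu_ia_ia_i^{\mathsf T}=r\,\mathrm{Id},\qquad\sum_i\mu_i=kr. \tag{9}$$
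*If $\mathbf y$ is a possibly empty list in $H_{\mathbf v}$ with $|\mathbf v|+|\mathbf y|\le r$, then $x$ is central for $\mathbf{wy}$, and*
$$V(\mathbf w,x)/\pi_{\mathbf y}(x)\le CA(\mathbf{wy}). \tag{10}$$

*Proof.* The constraints say that $|a_i|\le1$. Compare $(x,S)$ with the pairs $(x+Sz,(ST^2S)^{1/2})$, where $T$ is positive definite. This shows that $(z,T)=(0,\mathrm{Id})$ maximizes
$$\sum_{i\le|\mathbf u|}\log(1+\langle a_i,z\rangle)+r\log\det T\quad\text{subject to}\quad|Ta_i|\le1+\langle a_i,z\rangle.$$
This convex problem is strictly feasible. Its Karush–Kuhn–Tucker conditions are the first two identities in (9), with $\mu_i=0$ unless $|a_i|=1$. Taking the trace gives the third.

Let $b$ be the sum of $Sv^x$ over the entries $v$ of $\mathbf{vy}$. Then $|b|\le r$, and (9) gives
$$\sum_{i\le|\mathbf u|}a_i+b+\sum_i\mu_i\Bigl(1-\frac{\langle a_i,b\rangle}r\Bigr)a_i=0.$$
The coefficients in the last sum are nonnegative and add up to at most $2kr=K$. So $x$ is central for $\mathbf{wy}$.

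Finally, $\mu_i\le kr$ implies $\sum a_ia_i^{\mathsf T}\succeq k^{-1}\mathrm{Id}$. Hence $\Sigma_{\mathbf{wy},x}\preceq(1+kr)\Sigma_{\mathbf w,x}$, and (10) follows from (8). ∎

We can now bound fractional powers by integer powers.

**Lemma 7.** *For every configuration $\mathbf u$, every admissible $\sigma$ and $J<\tau\le r$,*
$$\bigl|I(F_\sigma^\tau/\pi_{\mathbf u})\bigr|\le C|\mathbf u|^{1/8}\sum_{m=0}^r\int A(\mathbf{uy})\,d\sigma^m(\mathbf y).$$

*Proof.* Consider a term of Lemma 5, with optimum $(x,S)$ and $H=H_{\mathbf v}$. Shift its contour to $x$, which is central for $\mathbf{uv}$. By (2) and Lemma 4,
$$\bigl|I(F_{\sigma|H}^{\tau-j}/\pi_{\mathbf{uv}})\bigr|\le C|\mathbf u|^{1/8}\,V(\mathbf{uv},x)\bigl(1+F_{\sigma|H}(x)^{r-j}\bigr).$$
We have $F_{\sigma|H}(x)^{r-j}=\int_{H^{r-j}}\pi_{\mathbf y}(x)^{-1}d\sigma^{r-j}(\mathbf y)$. So (10) bounds the right side by
$$C|\mathbf u|^{1/8}\Bigl(A(\mathbf{uv})+\int A(\mathbf{uvy})\,d\sigma^{r-j}(\mathbf y)\Bigr).$$
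Integrate over $\mathbf v$ and sum over $j$. ∎

### 4.3. Most entries have little influence

Call $v\in\mathbb R^k$ *good* for a configuration $\mathbf u$ if, with $x=x_{\mathbf u}$,
$$(2\pi)^{-k}\int\frac{|\langle v,\xi\rangle|}{|\pi_{\mathbf u}(x+\mathrm i\xi)|}\,d\xi\le\frac{\ell_v(x)A(\mathbf u)}{2r+2}. \tag{11}$$
The set $G(\mathbf u)$ of good vectors is closed by Fatou's lemma, and $\ell_v(x)>0$ on it. Since $|(1+\mathrm iy)^{-1}-1|\le|y|$, every good $v$ satisfies
$$(2\pi)^{-k}\int\Bigl|\frac1{\ell_v(x+\mathrm i\xi)}-\frac1{\ell_v(x)}\Bigr|\frac{d\xi}{|\pi_{\mathbf u}(x+\mathrm i\xi)|}\le\frac{A(\mathbf u)}{(2r+2)\,\ell_v(x)}. \tag{12}$$

**Lemma 8.** *In a configuration $\mathbf w$ of large length $L$, one can mark at most $k\sqrt L$ entries so that the following holds. If a configuration $\mathbf u$ is obtained by deleting at most $r+1$ unmarked entries, then every deleted entry $v$ is good for $\mathbf u$, and $\ell_v(x_{\mathbf u})\ge\frac12\ell_v(x_{\mathbf w})$.*

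*Proof.* The assertions are invariant under (3). So we may assume that $x_{\mathbf w}=0$, $\sum w_i=0$ and $\sum w_iw_i^{\mathsf T}=\mathrm{Id}$. In particular $|w_i|\le1$. Put
$$h=h_{\mathbf w,0},\qquad m=\lfloor\sqrt L\rfloor,\qquad\delta=(1-q)/(r+3).$$

Choose disjoint index sets $B_1,\dots,B_m$ successively. At each step, choose among the remaining entries a linear basis of their span with maximal volume, or the empty set if that span is zero. Mark all chosen entries.

For each $l$, an unmarked entry $v$ is a combination of $(w_i)_{i\in B_l}$ with coefficients in $[-1,1]$. Hence
$$\langle v,\xi\rangle^2\le k\sum_{i\in B_l}\langle w_i,\xi\rangle^2.$$
Summing over $l$ gives $|v|^2\le k/m$. Taking products gives $(1+\langle v,\xi\rangle^2/k)^m\le h^{-2}$. For large $L$ we have $\delta m\ge k$, and Bernoulli's inequality yields $1+(\delta m/k)\langle v,\xi\rangle^2\le h^{-2\delta}$. Therefore
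$$(1+\langle v,\xi\rangle^2)^{1/2}\le h^{-\delta},\qquad|\langle v,\xi\rangle|\le CL^{-1/4}h^{-\delta}. \tag{13}$$

The deleted entries have norm at most $CL^{-1/4}$. So the gradient of $\log\pi_{\mathbf u}$ at $0$ has norm at most $CL^{-1/4}$, and $\Sigma_{\mathbf u,0}\succeq\frac34\mathrm{Id}$ for large $L$. On the ball $|x|\le\frac12$, the Hessian of $\log\pi_{\mathbf u}$ is then at most $-\frac13\mathrm{Id}$. On that ball,
$$\log\pi_{\mathbf u}(x)\le CL^{-1/4}|x|-|x|^2/6.$$
Since $\log\pi_{\mathbf u}$ is concave and vanishes at $0$, it follows that $|x_{\mathbf u}|\le CL^{-1/4}$.

Now let $x=x_{\mathbf u}$. Then $\ell_{w_i}(x)=1+O(L^{-1/4})$ for all $i$, which proves the last assertion. For large $L$ we also have $\ell_{w_i}(x)^{-2}\ge1-\delta$. Using $1+(1-\delta)y^2\ge(1+y^2)^{1-\delta}$ and (13), we obtain
$$h_{\mathbf u,x}\le h_{\mathbf u,0}^{1-\delta}\le h^{1-(r+2)\delta}.$$
By (13) and Lemma 4,
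$$\int|\langle v,\xi\rangle|\,h_{\mathbf u,x}\,d\xi\le CL^{-1/4}\int h^q\,d\xi\le CL^{-1/8}.$$
On the other hand, $\Sigma_{\mathbf u,x}\preceq4\,\mathrm{Id}$, so (8) gives $\ell_v(x)\pi_{\mathbf u}(x)A(\mathbf u)\ge c$. This proves (11) for large $L$. ∎

### 4.4. Completion of the proof

**Step 1: normalization.** Let $\mathbf e$ list the standard basis vectors and their negatives. Proposition 3 asserts that $I(F_\sigma^s/\pi_{\mathbf e})\ge0$.

Apply Lemma 5 with $\mathbf u=\mathbf e$ and $\tau=s$. All the binomial coefficients are positive. In each term, shift the contour to the point $x$ of the optimum $(x,S)$ and apply (3). The term is then zero or a positive multiple of $I(F_{\sigma'}^{s-j}/\pi_{\mathbf b})$. Here $\mathbf b=(a_i)$ is the configuration from Lemma 6, and $|\mathbf b|\le2k+J$. The measure $\sigma'$ is the normalized image of $\ell_v(x)^{-1}d\sigma(v)|_{H_{\mathbf v}}$ under $v\mapsto Sv^x$. It is an admissible probability measure on the closed unit ball.

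By Lemma 6, $\sum(1+\lambda_i)a_i=0$ with $\lambda_i\ge0$ and $\sum\lambda_i\le K$. For $|v|\le1$, put $\beta_i=k(1+\lambda_i)-\mu_i\langle a_i,v\rangle/r$. By (9),
$$-v=\sum\beta_ia_i,\qquad\beta_i\ge0,\qquad\sum\beta_i\le R:=k(2k+J+K+1).$$
Consequently, for every configuration $\mathbf u$ containing $\mathbf b$ and every $|v|\le1$,
$$\ell_v(x_{\mathbf u})\le1+R,\qquad A(\mathbf u)\le(1+R)A(\mathbf uv). \tag{14}$$
The first inequality holds because $\langle a_i,x_{\mathbf u}\rangle>-1$. The second follows from (7):
$$A(\mathbf uv)=\int_0^\infty e^{-y}p_{\mathbf u,0}(-yv)\,dy\ge A(\mathbf u)\int_0^\infty e^{-(1+R)y}dy.$$

Rename $\sigma'$ as $\sigma$, and write $s-j=N+t$ with $N\in\mathbb N$ and $r\le t<r+1$. It suffices to prove that $I(F_\sigma^{N+t}/\pi_{\mathbf b})>0$ for large $N$. Put
$$Z_m=I(F_\sigma^m/\pi_{\mathbf b})=\int A(\mathbf{by})\,d\sigma^m(\mathbf y)\in(0,\infty).$$

**Step 2: $Z_{m+1}\le32Z_m$ for large $m$.** Let $\mathbf w=\mathbf{by}$ with $|\mathbf y|=m+1$, and let $L=|\mathbf w|$. Pairing the identity $\sum w_i^{x_{\mathbf w}}=0$ with $x_{\mathbf w}$ gives
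$$\sum_i\frac1{\ell_{w_i}(x_{\mathbf w})}=L.$$
So at most $L/4$ entries have $\ell_{w_i}(x_{\mathbf w})<1/4$. For large $m$, at least half the entries $v$ of $\mathbf y$ are therefore unmarked in Lemma 8 and satisfy $\ell_v(x_{\mathbf w})\ge1/4$.

Delete one such $v$, obtaining $\mathbf u$. By Lemma 8 and (12),
$$A(\mathbf w)\le2A(\mathbf u)/\ell_v(x_{\mathbf u})\le16A(\mathbf u).$$
Hence $A(\mathbf w)\le\frac{32}{m+1}\sum_{i=1}^{m+1}A(\mathbf w\setminus y_i)$. Integration proves the claim.

**Step 3: a lower bound for one configuration.** Let $\mathbf u=\mathbf{by}$ with $|\mathbf y|=N$. Put
$$x=x_{\mathbf u},\qquad G=G(\mathbf u),\qquad\sigma_\kappa=\sigma|_G+\kappa\,\sigma|_{G^c}\quad(0\le\kappa\le1).$$
Differentiating in $\kappa$ on the contour $\mathrm i\mathbb R^k$ gives
$$I\Bigl(\frac{F_\sigma^t}{\pi_{\mathbf u}}\Bigr)=I\Bigl(\frac{F_{\sigma_0}^t}{\pi_{\mathbf u}}\Bigr)+t\int_0^1\!\!\int_{G^c}I\Bigl(\frac{F_{\sigma_\kappa}^{t-1}}{\pi_{\mathbf uv}}\Bigr)\,d\sigma(v)\,d\kappa. \tag{15}$$

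In the first term on the right, shift the contour to $x$. By (2) and the mean value inequality on a half-disc,
$$|F_{\sigma_0}(x+\mathrm i\xi)^t-F_{\sigma_0}(x)^t|\le tF_{\sigma_0}(x)^{t-1}\,|F_{\sigma_0}(x+\mathrm i\xi)-F_{\sigma_0}(x)|.$$
Integrate (12) over $G$ and use $t<r+1$. Together with (14) and Bernoulli's inequality, this gives
$$I(F_{\sigma_0}^t/\pi_{\mathbf u})\ge\tfrac12F_{\sigma_0}(x)^tA(\mathbf u)\ge c\,\sigma(G)^{r+1}A(\mathbf u)\ge cA(\mathbf u)-C\sigma(G^c)A(\mathbf u).$$

Define
$$\mathcal E(\mathbf u)=\int_{G^c}\int A(\mathbf uv\mathbf y')\,d\sigma^r(\mathbf y')\,d\sigma(v).$$
By (14), $\sigma(G^c)A(\mathbf u)\le C\mathcal E(\mathbf u)$.

For the second term of (15), apply Lemma 7 to the configuration $\mathbf uv$ with $\tau=t-1\in(J,r]$. Use $\sigma_\kappa\le\sigma$, and use (14) to extend each added list to length $r$. The absolute value of this term is then at most $CN^{1/8}\mathcal E(\mathbf u)$. Altogether,
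$$I(F_\sigma^t/\pi_{\mathbf u})\ge cA(\mathbf u)-CN^{1/8}\mathcal E(\mathbf u). \tag{16}$$

**Step 4: averaging.** Put $N'=N+r+1$. By definition,
$$\int\mathcal E(\mathbf{by})\,d\sigma^N(\mathbf y)=\int\mathbf 1\bigl[y_{N+1}\notin G(\mathbf b\,y_1\cdots y_N)\bigr]\,A(\mathbf b\,y_1\cdots y_{N'})\,d\sigma^{N'}.$$
Both $A$ and $\sigma^{N'}$ are symmetric in $y_1,\dots,y_{N'}$. So we may replace the indicator by its average over all permutations of these vectors.

For fixed vectors, mark the entries of $\mathbf b\,y_1\cdots y_{N'}$ as in Lemma 8. The indicator vanishes unless the permutation puts a marked entry in one of the last $r+1$ positions. The proportion of such permutations is at most
$$(r+1)k\sqrt{N'+|\mathbf b|}\,/N'\le CN^{-1/2}.$$
By Step 2, the integral is therefore at most $CN^{-1/2}Z_{N'}\le CN^{-1/2}Z_N$.

Finally, integrate (16) over $\mathbf y$:
$$I(F_\sigma^{N+t}/\pi_{\mathbf b})=\int I(F_\sigma^t/\pi_{\mathbf{by}})\,d\sigma^N(\mathbf y)\ge\bigl(c-CN^{-3/8}\bigr)Z_N.$$
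This is positive once $N$ exceeds a constant depending only on $k$. This proves Proposition 3, and with it Theorem 2 and Theorem 1(a). ∎

## References

[B] K. Ball, *Volumes of sections of cubes and related problems*, Lecture Notes in Math. 1376, Springer, 1989, 251–260.

[CS] K. L. Clarkson and P. W. Shor, *Applications of random sampling in computational geometry, II*, Discrete Comput. Geom. 4 (1989), 387–421.

[J] F. John, *Extremum problems with inequalities as subsidiary conditions*, Courant Anniversary Volume, Interscience, 1948, 187–204.

[KL] K. Kozhasov and J. B. Lasserre, *Non-negative forms, volumes of sublevel sets, complete monotonicity and moment matrices*, arXiv:2206.05170.

[KMS] K. Kozhasov, M. Michałek and B. Sturmfels, *Positivity certificates via integral representations*, arXiv:1908.04191.

[L] J. B. Lasserre, *Gaussian-like fixed point and variational properties of integral discriminants*, arXiv:2602.16278.

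[LV] L. Lovász and S. Vempala, *The geometry of logconcave functions and sampling algorithms*, Random Structures Algorithms 30 (2007), 307–358.

[Sh] D. N. Shanbhag, *The Davidson–Kendall problem and related results on the structure of the Wishart distribution*, Austral. J. Statist. 30A (1988), 272–280.

[SS] A. D. Scott and A. D. Sokal, *Complete monotonicity for inverse powers of some combinatorially defined polynomials*, Acta Math. 213 (2014), 323–392.

[W] D. Wei, *Riesz kernels of hyperbolic polynomials: positivity, admissible exponents and Jordan rigidity*, arXiv:2609.31592.
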